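\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\io}{\iota}
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\bbb}{\mathbb B}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\tf}{\tfrac}
\newcommand{\wh}{\widehat}

\begin{document}

\title[The critical index of multilinear Bochner-Riesz means]{On the critical index for pointwise convergence of multilinear Bochner-Riesz means}
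\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the critical index for almost everywhere convergence of the $k$-linear Bochner-Riesz means on $L^r(\rn)\times\cdots\times L^r(\rn)$, $n\ge2$, for $1<r\le 2$, and for all $1<r<\infty$ when $k=2$. For $r=2$ it equals $\max\{\frac{k-2}4,\frac{kn}{2(n+1)}-1\}$. When $k\ge3$, we lower the index of He, Li and Zheng at every tuple of exponents at which it is not already sharp. The proofs go through mixed norm estimates and counterexamples for the Schr\"odinger equation.
\end{abstract}

\maketitle

\section{Introduction}

Write $e(s)=e^{2\pi is}$. The Bochner-Riesz means of order $\al\ge0$ on $\rn$ are
$$
B^\al_Rf(x)=\int_{\rn}\big(1-|\xi/R|^2\big)_+^\al\wh f(\xi)e(x\cdot\xi)\,d\xi .
$$
For $f\in L^p$ with $2\le p<\infty$, Carbery, Rubio de Francia and Vega \cite{CRV} proved that $B_R^\al f\to f$ a.e.\ if $\al>\max\{n(\frac12-\frac1p)-\frac12,0\}$. The case $p<2$ is of a different nature; see \cite{Tao,LW}.

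Throughout, $n\ge2$ and $k\ge2$. For Schwartz functions $\vec f=(f_1,\dots,f_k)$, the $k$-linear means and their maximal operator are
$$
B^{k,\al}_R\vec f(x)=\int_{\bbr^{nk}}\big(1-|\xi/R|^2\big)^\al_+\prod_{\io=1}^k\wh f_\io(\xi_\io)e(x\cdot\xi_\io)\,d\xi,
\qquad B^{k,\al}_*\vec f=\sup_{R>0}|B^{k,\al}_R\vec f|.
$$
Bernicot, Grafakos, Song and Yan \cite{BGSY} began the study of the case $k=2$, $\al>0$. Bounds for $B^{2,\al}_*$ were found by Grafakos, He and Honz\'ik \cite{GHH}, and were improved by Jeong and Lee \cite{JL} and then by Jotsaroop and Shrivastava \cite{JS}. Shuin \cite{Shuin} extended the method of \cite{JS} to $k\ge3$. For recent related work see \cite{CS,GG}.

Let $\vec p=(p_1,\dots,p_k)\in(1,\infty)^k$ and $\frac1p=\sum_\io\frac1{p_\io}$. We say that \emph{convergence holds at} $(\vec p,\al)$ if each $B^{k,\al}_R$, $R\ge1$, extends to $L^{p_1}\times\cdots\times L^{p_k}$, continuously for local convergence in measure, and
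$$
\lim_{R\to\infty}B^{k,\al}_R\vec f(x)=\prod_{\io=1}^kf_\io(x)\quad\text{a.e.}\qquad\text{for all }f_\io\in L^{p_\io}(\rn).
$$
If all $p_\io\le2$, the extension exists by the Hausdorff-Young inequality. The \emph{critical index} $\al_c(\vec p)$ is the infimum of the $\al\ge0$ for which convergence holds. To our knowledge, the best previous general result is the theorem of He, Li and Zheng \cite{HLZ}, which gives convergence for
\begin{equation}\label{eHLZ}
\al>\al(\vec p):=\sum_{\io=1}^k\max\big\{n(\tf1{p_\io}-\tf12),\,n(\tf12-\tf1{p_\io})-\tf12,\,0\big\}+\tf{k-2}2 .
\end{equation}
The results of \cite{JS,Shuin} do not go below \eqref{eHLZ}, even when optimal bounds for Stein's square function are used in them.

\medskip

In this note we compute $\al_c(\vec p)$ in a large range. Set
$$
S=\sum_{\io=1}^k\frac1{p_\io'},\qquad
\be(\vec p)=\sum_{\io=1}^kn\Big(\frac1{p_\io}-\frac12\Big)+\max\Big\{\frac{S-1}2,\ \frac{nS}{n+1}-1\Big\}.
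$$
The main theorem is the following.

\begin{thm}\label{Main}
Let $p_\io\in(1,2]$ for $\io=1,\dots,k$, and suppose that
\begin{equation}\label{eBal}
\max_\io\frac1{p_\io'}\le\frac S2 .
\end{equation}
If $\al>\be(\vec p)$, then $B^{k,\al}_*$ is bounded from $L^{p_1}\times\cdots\times L^{p_k}$ to $L^p$, and convergence holds at $(\vec p,\al)$. If $0\le\al<\be(\vec p)$, both statements are false.

When \eqref{eBal} fails, both statements hold for $\al>\be(\vec p)+\max_\io\frac1{p_\io'}-\frac S2$.
\end{thm}

Condition \eqref{eBal} is satisfied when the exponents are equal, and whenever $S\ge1$. For instance,
$$
\al_c(2,\dots,2)=\max\Big\{\frac{k-2}4,\ \frac{kn}{2(n+1)}-1\Big\},
$$
whereas \eqref{eHLZ} requires $\al>\frac{k-2}2$.

The number $\frac n{2(n+1)}$ is the critical regularity in Carleson's problem for the Schr\"odinger equation \cite{Bou,DZ}. It enters because Fourier inversion in the variable $|\xi|^2$ turns $B_R^{k,\al}$ into a time average of a product of $k$ Schr\"odinger waves. We treat all the factors at once by H\"older's inequality in time, in place of the induction on $k$ in \cite{Shuin,HLZ}. The mixed norm bounds that this requires come from the fractal restriction theorem of Du and Zhang \cite{DZ}, in a form obtained by Chen and Tang \cite{CT}.

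The method applies to all exponents. For $2\le q\le\infty$ let
$$
\si(q)=\max\Big\{\frac14-\frac1{2q},\ \frac n{2(n+1)}-\frac1q\Big\}\ge0 .
$$
For $1<r<\infty$, $\theta=\theta(r)=\min\{2/r',1\}$ and $2/\theta\le q\le\infty$, let
$$
a(r,q)=\tf n2(1-\theta)+\theta\si(\theta q),\qquad b(r,q)=n(\tf12-\tf1r)-\tf1q .
$$

\begin{thm}\label{tGen}
Let $p_\io\in(1,\infty)$ and $\max\{2,p_\io'\}\le q_\io\le\infty$, with $\sum_\io1/q_\io\le1$. Put $a_\io=a(p_\io,q_\io)$ and $b_\io=b(p_\io,q_\io)$. Then convergence holds at $(\vec p,\al)$ if
\begin{equation}\label{eGen}
\al>\max\Big\{\sum_\io a_\io,\ \ \frac12\sum_\io(a_\io+b_\io)_+,\ \ \sum_\io\max\big\{b_\io,-\tf n{2p_\io}\big\}\Big\}.
\end{equation}
In particular, it holds if $\al>\sum_\io\max\{a_\io,b_\io\}$.
\end{thm}

In the opposite direction we have the following necessary conditions.

\begin{thm}\label{tNec}
Let $p_\io\in(1,\infty)$ and $\al\ge0$. If convergence holds at $(\vec p,\al)$, then

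(i) $\al\ge\be(\vec p)$;

(ii) $\al\ge\sum_\io n(\frac12-\frac1{p_\io})-1$;

(iii) $2\al\ge n(\frac12-\frac1{p_\io})-\frac12$ for every $\io$;

(iv) $\al\ge\frac1{2p}-\frac12$;

(v) $\al\ge\sum_\io n(\frac1{p_\io}-\frac12)-\frac3{14}$, provided that $p_1=2$.
\end{thm}

The first of the two conditions contained in (i) was shown in \cite{HLZ} to be necessary for the boundedness of $B_*^{k,\al}$. The second comes from a variant of Bourgain's example \cite{Bou}. Together the three theorems give the following.

\begin{cor}\label{cor}
(i) Let $k=2$. For all $1<r<\infty$,
$$
\al_c(r,r)=\max\big\{(2n-1)(\tf1r-\tf12),\ 0,\ 2n(\tf12-\tf1r)-1\big\}.
$$
For all $p_1,p_2\in[2,\infty)$, with $b_\io=n(\frac12-\frac1{p_\io})-\frac12$,
$$
\al_c(p_1,p_2)=\max\{0,\ b_1/2,\ b_2/2,\ b_1+b_2\}.
$$

(ii) If $n(\frac12-\frac1r)\ge\max\{\frac14+\frac1{2k},\frac n{2(n+1)}\}$, then $\al_c(r,\dots,r)=kn(\frac12-\frac1r)-1$.

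(iii) Let $k\ge3$. If all $p_\io\ge\frac{2n}{n-1}$, then $\al_c(\vec p)=\al(\vec p)$. For every other $\vec p$ we have $\al_c(\vec p)<\al(\vec p)$.
\end{cor}

\begin{rmk}
(i) The formula $\al_c=\be$ does not extend to all of $(1,2]^k$, so \eqref{eBal} cannot simply be dropped. Indeed, Theorem~\ref{tNec}(v) gives $\al_c(\vec p)>\be(\vec p)$ when $p_1=2$ and $\sum_{\io\ge2}1/p_\io'<\frac1{14}$.

(ii) We do not determine $\al_c$ for general unequal exponents, nor do we treat the endpoint $\al=\al_c$. For equal exponents, what is left is $k\ge3$ and the values of $r$ between $2$ and the range in Corollary~\ref{cor}(ii), an interval of length $O(1/n)$. For $(n,k)=(2,3)$, Proposition~\ref{tCond} fills this interval using a local smoothing estimate announced in \cite{OAI}. No other result here depends on \cite{OAI}.
\end{rmk}

Section 2 contains the reduction to the Schr\"odinger equation and the mixed norm estimates. The positive part of Theorem~\ref{Main} is proved in Section 3, and Theorem~\ref{tGen} and Corollary~\ref{cor} in Section 4. The counterexamples are in Section 5. The letters $\ep$ and $N$ denote an arbitrarily small and an arbitrarily large positive number, on which implicit constants may depend.

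\section{Preliminaries}

\subsection{Reduction to Schr\"odinger waves}

For $\chi\in C_c^\infty(\rn)$ let
$$
K_t^\chi(x)=\int_{\rn}\chi(\xi)e(x\cdot\xi+t|\xi|^2)\,d\xi,\qquad
U^\chi_Rf(\cdot,t)=R^nK^\chi_t(R\,\cdot)*f .
$$
The dispersive estimate and integration by parts give
\begin{equation}\label{eKer}
|K_t^\chi(x)|\les(1+|t|)^{-n/2},\qquad |K^\chi_t(x)|\les|x|^{-N}\ \text{ if }|x|\ge C(1+|t|).
\end{equation}
Hence, with $M_{HL}$ the Hardy-Littlewood maximal operator,
\begin{equation}\label{eHL}
|U^\chi_Rf(x,t)|\les(1+|t|)^{n/2}M_{HL}f(x).
\end{equation}
Also, if $R,T\ge1$ and $f\in L^r$ vanishes on $B(0,C\max\{1,T/R\})$ with $C$ large, then \eqref{eKer} and H\"older's inequality give
\begin{equation}\label{eTail}
|U_R^\chi f(x,t)|\les T^{-N}\|f\|_r\qquad(|x|\le1,\ |t|\le T).
\end{equation}

Fix $\phi\in C_c^\infty(B(0,3))$ equal to $1$ on $B(0,2)$, and let $\psi=\phi-\phi(2\,\cdot)$. Write $U_R=U^\phi_R$ and $V_R=U_R^\psi$. Until the end of Section 4, the subscript $R$ of these operators ranges over $2^{\bbz}$, and $T\in\{1,4,4^2,\dots\}$. Let $I_1=[-1,1]$, and $I_T=\{T/4<|t|\le T\}$ for $T\ge4$. Define
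$$
A^q_{R,T}f(x)=\|U_Rf(x,\cdot)\|_{L^q(I_T,dt/T)},\qquad
D^q_{R,T}f(x)=\|V_Rf(x,\cdot)\|_{L^q(I_T,dt/T)} .
$$
Iterating the identity
\begin{equation}\label{eId}
U_Rf(x,t)=V_Rf(x,t)+U_{R/2}f(x,t/4),
\end{equation}
we get
\begin{equation}\label{eLP}
A^q_{R,T}f\le A^q_{R/\sqrt T,1}f+\sum_{\la\in2^{\bbz},\ T^{-1/2}<\la\le1}D^q_{\la R,\la^2T}f .
\end{equation}

Separating variables by a Fourier expansion is a familiar device for such multipliers (cf.\ \cite{BGSY}). We use it in the following form.

\begin{lm}\label{tRep}
Let $\operatorname{Re}z=\al>0$. There is a function $w_z$ with
$|w_z(t)|\les_\al(1+|z|)^{C_\al}(1+|t|)^{-1-\al}$ such that, for $1\le\rho\le2$ and $f_\io\in L^1$,
\begin{equation}\label{eRep}
B^{k,z}_{\rho R}\vec f(x)=\rho^{-2z}\int_{\bbr}w_z(t)e(-t\rho^2)\prod_{\io=1}^kU_Rf_\io(x,t)\,dt .
\end{equation}
If $\sum_\io1/q_\io\le1$, then
\begin{equation}\label{ePt}
\int_\bbr|w_z(t)|\prod_{\io=1}^k|U_Rf_\io(x,t)|\,dt\les(1+|z|)^{C_\al}\sum_TT^{-\al}\prod_{\io=1}^kA^{q_\io}_{R,T}f_\io(x).
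\end{equation}
\end{lm}

\begin{proof}
Take $\zeta\in C_c^\infty(\bbr)$ equal to $1$ on $[0,4]$. Let $h_z(s)=s_+^z\zeta(s)$ and $w_z(t)=\int h_z(s)e(ts)\,ds$. To bound $w_z$ for $|t|\ge1$, split the integral smoothly at $s\sim1/|t|$, and integrate by parts more than $\al+1$ times in the outer piece. Now
$$
\Big(1-\frac{|\xi|^2}{\rho^2R^2}\Big)_+^z=\rho^{-2z}h_z\Big(\rho^2-\sum_\io|\xi_\io/R|^2\Big)\prod_\io\phi(\xi_\io/R),
$$
and $h_z(s)=\int w_z(t)e(-ts)\,dt$. This gives \eqref{eRep}. H\"older's inequality on each $I_T$ gives \eqref{ePt}.
\end{proof}

\subsection{Mixed norm estimates}

We use the following theorem.

\begin{thm}[{\cite[Corollary 1.7]{DZ}}]\label{tDZ}
Let $L\ge1$, and let $X\subset\bbr^{n+1}$ be a union of lattice unit cubes in $B(0,L)$ such that each ball of radius $\rho\ge1$ contains at most $\ga\rho^n$ of them. If $\wh g$ is supported in the unit ball, then
$$
\|e^{it\Delta}g\|_{L^2(X)}\les\ga^{\frac1{n+1}}L^{\frac n{2(n+1)}+\ep}\|g\|_2 .
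$$
\end{thm}

After fixed dilations in $x$ and $t$, the same bound holds for $U_1^\chi g$ with arbitrary $g\in L^2$. The main step in the next proposition, the case $q=\frac{2(n+1)}{n-1}$, appears in \cite[Section 3]{CT}, and the passage to infinite time is a version of Lee's localization lemma \cite{Lee}. We include a proof for completeness.

\begin{prop}\label{tMix}
For $2\le q\le\infty$ and $L\ge1$,
\begin{align}
\|V_1g\|_{L^2_x(\rn;L^q_t(-L,L))}&\les L^{\si(q)+\frac1q+\ep}\|g\|_2,\label{eMix1}\\
\|V_1g\|_{L^2_x(B(0,L);L^q_t(\bbr))}&\les L^{\si(q)+\frac1q+\ep}\|g\|_2.\label{eMix2}
\end{align}
\end{prop}

\begin{proof}
Let $u=U_1^\chi g$ and $\omega_L(x)=(1+|x|/L)^{-n}$. We first show that
\begin{equation}\label{eMix3}
\|u\|_{L^2(B(0,L);L^q(-L,L))}\les L^{\si(q)+\frac1q+\ep}\|\omega_Lg\|_2 .
\end{equation}
By \eqref{eKer}, the part of $g$ outside $B(0,CL)$ contributes $O(L^{-N}\|\omega_Lg\|_2)$. So it suffices to prove \eqref{eMix3} with $\|g\|_2$ on the right.

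Let $q_0=\frac{2(n+1)}{n-1}$. For $(\nu,j)\in\bbz^n\times\bbz$ with $|\nu|,|j|\le CL$, let $Q_{\nu,j}$ be the corresponding unit cube and $c_{\nu,j}=\|u\|_{L^2(Q_{\nu,j})}$. For each $\nu$, let $c^*_{\nu,1}\ge c^*_{\nu,2}\ge\cdots$ be the decreasing rearrangement in $j$. Let $X_m$ be the union over $\nu$ of the $m$ cubes giving $c^*_{\nu,1},\dots,c^*_{\nu,m}$. Theorem~\ref{tDZ} applies to $X_m$ with $\ga\les m$. Since $\frac2{q_0}-1=-\frac2{n+1}$, summing over dyadic $m\les L$ gives
$$
\sum_\nu\|c_{\nu,\cdot}\|_{\ell^{q_0}}^2\le\sum_m\sum_\nu m^{\frac2{q_0}}(c^*_{\nu,m})^2
\le\sum_mm^{-\frac2{n+1}}\|u\|^2_{L^2(X_m)}\les L^{\frac n{n+1}+\ep}\|g\|_2^2 .
$$
The space-time Fourier support of $u$ lies in a fixed ball, and $\|u\|_\infty\les\|g\|_2$. Hence, for cubes meeting $B(0,L)\times(-L,L)$,
$$
\sup_{Q_{\nu,j}}|u|\les\sum_{\nu',j'}(1+|\nu-\nu'|+|j-j'|)^{-N}c_{\nu',j'}+L^{-N}\|g\|_2 .
$$
Minkowski's inequality now yields the claim for $q\ge q_0$, where $\si(q)+\frac1q=\frac n{2(n+1)}$. For $q=2$ the claim follows from Plancherel's theorem. For $2\le q\le q_0$ we have $\si(q)+\frac1q=\frac14+\frac1{2q}$, so H\"older's inequality gives the remaining cases of \eqref{eMix3}.

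Summing the squares of translates of \eqref{eMix3} gives \eqref{eMix1}. For \eqref{eMix2}, let $v=V_1g$, take $\chi=1$ on the support of $\psi$, and partition $\bbr$ into intervals $J$ of length $L$. Apply \eqref{eMix3} to the datum $v(\cdot,t_0)$, square, average over $t_0\in J$, and sum over $J$. As $q\ge2$, we obtain
$$
\|v\|^2_{L^2(B(0,L);L^q(\bbr))}\les L^{2(\si(q)+\frac1q+\ep)}L^{-1}\iint_{\bbr^{n+1}}\omega_L(x)^2|v(x,t)|^2dx\,dt .
$$
Split $\psi\wh g$ into $2n$ pieces, on each of which some coordinate $\xi_l$ has constant sign and $|\xi_l|\sim1$. For such a piece, the substitution $\xi_l\mapsto|\xi|^2$ and Plancherel's theorem bound the $L^2$ norm of the wave on each hyperplane $x_l=\text{const}$ by $C\|g\|_2$. So the double integral is $O(L\|g\|_2^2)$, and \eqref{eMix2} follows.
\end{proof}

\section{Multilinear maximal Bochner-Riesz operators}

In this section we prove the positive part of Theorem~\ref{Main}. We start with a linear estimate.

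\begin{prop}\label{tMax}
Let $1<r\le2$ and $r'\le q\le\infty$. Then
$$
\big\|\sup_RA^q_{R,T}f\big\|_{L^r(\rn)}\les T^{a(r,q)+\ep}\|f\|_{L^r(\rn)} .
$$
\end{prop}

\begin{proof}
Let $r=2$, so that $a(2,q)=\si(q)\ge0$. By \eqref{eMix1} and scaling,
$$
\|D^q_{R,T}f\|_2\les T^{\si(q)+\ep}\|\wh f\|_{L^2(R\le|\xi|\le3R)} .
$$
Summing squares in $R$, we get $\|\sup_RD^q_{R,T}f\|_2\les T^{\si(q)+\ep}\|f\|_2$. The sum in \eqref{eLP} has $O(\log T)$ terms, and the remaining term is $\les M_{HL}f$ by \eqref{eHL}. This proves the case $r=2$.

Let $1<r_0<r<2$ and $\theta=2/r'$. Fix a measurable function $R(x)$ with finitely many values, and consider the linear map $f\mapsto U_{R(x)}f(x,t)$, with the measure $dt/T$ on $I_T$. It maps $L^{r_0}$ to $L^{r_0}_xL^\infty_t$ with norm $O(T^{n/2})$ by \eqref{eHL}. It maps $L^2$ to $L^2_xL^{\theta q}_t$ with norm $O(T^{\si(\theta q)+\ep})$, as $\theta q\ge2$. Define $\theta_0$ by $\frac1r=\frac{1-\theta_0}{r_0}+\frac{\theta_0}2$. Interpolation of mixed norms \cite{BP} shows that it maps $L^r$ to $L^r_xL_t^{\theta q/\theta_0}$ with norm
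$$
O\big(T^{(1-\theta_0)n/2+\theta_0\si(\theta q)+\ep}\big),
$$
uniformly in $R(\cdot)$. Since $\theta_0<\theta$, this time norm dominates the $L^q_t$ norm. Since $\theta_0\to\theta$ as $r_0\to1$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
A bound for $B^{k,\al}_*$ implies convergence, since convergence holds for Schwartz functions and these are dense. So the negative part follows from Theorem~\ref{tNec}(i), and it remains to bound $B_*^{k,\al}$.

Suppose $q_\io\ge p_\io'$ and $\sum_\io1/q_\io\le1$. Note that $p\le1$. Lemma~\ref{tRep}, Proposition~\ref{tMax}, H\"older's inequality and the subadditivity of $\|\cdot\|_p^p$ give
\begin{equation}\label{eStep}
\|B^{k,z}_*\vec f\|_p\les(1+|z|)^{C_\al}\prod_\io\|f_\io\|_{p_\io}\qquad\text{if }\operatorname{Re}z=\al>\sum_\io a(p_\io,q_\io).
\end{equation}
For $r\le2$ we have
$$
a(r,q)=n\Big(\frac1r-\frac12\Big)+\max\Big\{\frac1{2r'}-\frac1{2q},\ \frac n{(n+1)r'}-\frac1q\Big\}.
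$$

If $S\ge1$, take $q_\io=Sp_\io'$. Then $\sum_\io a(p_\io,q_\io)=\be(\vec p)$, and we are done.

Let $S<1$. Then $\be(\vec p)=\frac{nk}2-nS+\frac{S-1}2$. Put $\tau=\max\{S,2\max_\io1/p_\io'\}\le1$. Both remaining assertions amount to boundedness for
\begin{equation}\label{eTau}
\al>\tf{nk}2-nS+\tf{\tau-1}2 .
\end{equation}
For $0<u\le1/\tau$, define $\vec p(u)\in(1,2]^k$ by $1/p_\io(u)'=u/p_\io'$. At $u=1/\tau$ we may apply \eqref{eStep} with $q_\io=p_\io(u)'$, because $S/\tau\le1$. Thus $B^{k,z}_*$ is bounded at $\vec p(1/\tau)$ for $\operatorname{Re}z>\frac{nk}2-\frac{nS}\tau$. This settles the case $\tau=1$.

Suppose $\tau<1$. The kernel of $B_1^{k,z}$ is
\begin{equation}\label{eBes}
\mathcal K^z(y)=\pi^{-z}\Gamma(z+1)|y|^{-\frac{nk}2-z}J_{\frac{nk}2+z}(2\pi|y|),\qquad y\in\bbr^{nk},
\end{equation}
and $|\mathcal K^z(y)|\les e^{C|\operatorname{Im}z|^2}(1+|y|)^{-\frac{nk+1}2-\operatorname{Re}z}$; see \cite[Section 5.2 and Appendix B]{Gr1}. For $\operatorname{Re}z>\frac{nk-1}2$ it follows that
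$$
B^{k,z}_*\vec f\les e^{C|\operatorname{Im}z|^2}\prod_\io M_{HL}f_\io,
$$
which gives boundedness at $\vec p(u_0)$ for every $u_0\in(0,1)$.

Linearize the supremum by a measurable radius with finitely many values. For simple $f_\io$, the resulting function is analytic in $z$ and uniformly bounded for $\operatorname{Re}z>0$. We apply the multilinear version of Stein's interpolation theorem, which allows target exponents below $1$ (\cite{GM}, \cite[Section 7.2]{Gr2}), between $\vec p(u_0)$ and $\vec p(1/\tau)$. As $u_0\to0$, the weight of the second endpoint at $\vec p=\vec p(1)$ tends to $\tau$. Hence $B_*^{k,\al}$ is bounded at $\vec p$ for
$$
\al>(1-\tau)\tf{nk-1}2+\tau\big(\tf{nk}2-\tf{nS}\tau\big),
$$
which is \eqref{eTau}.
\end{proof}

\section{Pointwise convergence of multilinear Bochner-Riesz means}

As in \cite{CRV,HLZ}, exponents above $2$ are handled by $L^2$ estimates. Instead of using power weights, we work on $\bbb=B(0,1)$ and record the dependence on $R$. This gives a gain, because $R$ is the same in all $k$ factors of \eqref{ePt}.

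In the next two lemmas, $1<r<\infty$, $\max\{2,r'\}\le q\le\infty$, $a=a(r,q)$ and $b=b(r,q)$. Define
$$
\Lambda(R,T)=\begin{cases}T^a,&R\ge T,\\ R^a(T/R)^b,&1\le R\le T,\\ R^{n/r}T^b,&R\le1.\end{cases}
$$

\begin{lm}\label{tLoc}
We have
\begin{align}
\big\|\sup_{R\ge T}A^q_{R,T}f\big\|_{L^1(\bbb)}&\les T^{a+\ep}\|f\|_r,\label{eLoc1}\\
\|A^q_{R,1}f\|_{L^1(\bbb)}&\les\Lambda(R,1)\|f\|_r,\label{eLoc2}\\
\|D^q_{R,T}f\|_{L^1(\bbb)}&\les T^\ep\Lambda(R,T)\|f\|_r\qquad(T\ge4).\label{eLoc3}
\end{align}
\end{lm}

\begin{proof}
For $r\le2$, \eqref{eLoc1} is contained in Proposition~\ref{tMax}. For $r>2$, apply the $L^2$ case of that proposition to $f1_{B(0,C)}$, and \eqref{eTail} to the rest of $f$. Estimate \eqref{eLoc2} follows from \eqref{eLoc1} if $R\ge1$, and from \eqref{eKer} and H\"older's inequality if $R\le1$. For $R\ge T$, \eqref{eLoc3} follows from \eqref{eId} and \eqref{eLoc1}.

Let $1\le R\le T$. With $g=f(\cdot/R)$ we have $V_Rf(x,t)=V_1g(Rx,t)$. So \eqref{eMix2} with $L=R$ gives
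\begin{equation}\label{eLoc4}
\|D^q_{R,T}f\|_{L^2(\bbb)}\les R^{\si(q)+\ep}(T/R)^{-1/q}\|f\|_2,\qquad 2\le q\le\infty.
\end{equation}
If $r\ge2$, apply this to $f1_{B(0,CT/R)}$, whose $L^2$ norm is $\les(T/R)^{n(\frac12-\frac1r)}\|f\|_r$, and apply \eqref{eTail} to the rest. If $r<2$, note that $|t|\sim T$ on $I_T$, so \eqref{eKer} gives
$$
\|D^\infty_{R,T}f\|_{L^1(\bbb)}\les R^{n/2}(T/R)^{-n/2}\|f\|_1 .
$$
Interpolate this with \eqref{eLoc4}, taken with $\theta q$ in place of $q$, where $\theta=2/r'$. Since $-\frac n2(1-\theta)-\frac1q=b$, we obtain \eqref{eLoc3}.

Finally let $R\le1$. There is a Schwartz function $\eta$ with $V_1g=\eta*V_1g$ in the $x$ variable. Hence $D^q_{1,T}g\le|\eta|*D^q_{1,T}g$. The case $R=1$, applied on all unit balls, then gives $\|D^q_{1,T}g\|_\infty\les T^{b+\ep}\|g\|_r$. It remains to take $g=f(\cdot/R)$.
\end{proof}

\begin{lm}\label{tAff}
Let $\ell$ be the function on $[0,1]$ which is affine on $[0,\frac12]$ and on $[\frac12,1]$, with
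$$
\ell(0)=\max\{b,-\tf n{2r}\},\qquad\ell(\tf12)=\tf12(a+b)_+,\qquad\ell(1)=a .
$$
If $T\ge4$ and $R=T^v$ with $0\le v\le1$, then $\|A^q_{R,T}f\|_{L^1(\bbb)}\les T^{\ell(v)+\ep}\|f\|_r$.
\end{lm}

\begin{proof}
By \eqref{eLP} and Lemma~\ref{tLoc}, it suffices to show that
$$
G(v,u):=\log_T\Lambda(T^{v-u},T^{1-2u})\le\ell(v)\qquad\text{on }[0,1]\times[0,\tf12].
$$
The lines $u=v$, $u=1-v$ and $v=\frac12$ cut this rectangle into four triangles, on each of which $G$ and $\ell$ are affine. At the vertices,
$$
G(0,0)=b,\quad G(0,\tf12)=-\tf n{2r},\quad G(\tf12,0)=\tf{a+b}2,\quad G(1,0)=a,
$$
and $G(\frac12,\frac12)=G(1,\frac12)=0$. As $a\ge0$, the inequality holds at every vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tGen}]
Let $\al_0$ be the right side of \eqref{eGen}, and let $\ell_\io$ be the function of Lemma~\ref{tAff} for $(p_\io,q_\io)$. The maximum of $\sum_\io\ell_\io$ is attained at $0$, $\frac12$ or $1$, so it equals $\al_0$. Use \eqref{eLoc1} for $R\ge T$, and Lemma~\ref{tAff} for each of the $O(\log T)$ values $1\le R<T$. By H\"older's inequality,
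$$
\Big\|\sup_{R\ge1}\prod_\io A^{q_\io}_{R,T}f_\io\Big\|_{L^{1/k}(\bbb)}\les T^{\al_0+\ep}\prod_\io\|f_\io\|_{p_\io}.
$$
Therefore, for $\al>\al_0$,
\begin{equation}\label{eMaj}
\Big\|\sum_TT^{-\al}\sup_{R\ge1}\prod_\io A^{q_\io}_{R,T}f_\io\Big\|_{L^{1/k}(\bbb)}\les\prod_\io\|f_\io\|_{p_\io},
\end{equation}
and the same holds on every unit ball.

Let $f_\io\in L^{p_\io}$. By \eqref{ePt} and \eqref{eMaj}, outside one null set the integral in \eqref{eRep} converges absolutely for all dyadic $R\ge1$ and all $\rho\in[1,2)$. It defines the required extension of the means. Their supremum over all radii $\ge1$ maps $L^{p_1}\times\cdots\times L^{p_k}$ boundedly to $L^{1/k}$ of each unit ball. Convergence follows by multilinearity and the density of Schwartz functions.

The last assertion of the theorem holds because $a_\io\ge0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) For $p_1,p_2\ge2$ take $q_1=q_2=2$. Then $a_\io=0$, and $b_\io\ge-\frac n{2p_\io}$ because $n\ge2$. So Theorem~\ref{tGen} gives the upper bound, and Theorem~\ref{tNec}(ii), (iii) give the lower bound. The case $p_1=p_2\le2$ is in Theorem~\ref{Main}.

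(ii) Take $q_\io=k$. The hypothesis says that $b_\io\ge a_\io$. Apply Theorem~\ref{tGen} and Theorem~\ref{tNec}(ii).

(iii) Let $d_\io$ be the $\io$-th term of the sum in \eqref{eHLZ}, so that $\al(\vec p)=\sum_\io(d_\io+\frac12-\frac1k)$. Take $q_\io=k/\theta(p_\io)$. Since $k\ge3$,
$$
a_\io\le d_\io+\si(k)<d_\io+\tf12-\tf1k .
$$
If $p_\io<2$, then $b_\io<0$. If $p_\io\ge2$, then $b_\io=n(\frac12-\frac1{p_\io})-\frac1k\le d_\io+\frac12-\frac1k$, with equality exactly when $p_\io\ge\frac{2n}{n-1}$. Again Theorem~\ref{tGen} and Theorem~\ref{tNec}(ii) finish the proof.
\end{proof}

We close this section with a conditional result. Its hypothesis follows, by rescaling and interpolation with $L^2$, from the sharp local smoothing estimate for the planar Schr\"odinger equation (in $L^r$, $r>3$, with any Sobolev order above $2-6/r$) announced in \cite{OAI}.

\begin{prop}\label{tCond}
Let $n=2$ and $k=3$. Suppose that $\|D^3_{1,T}f\|_3\les T^\ep\|f\|_3$ for every $\ep>0$. Then
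$\al_c(r,r,r)=\max\{\frac3{2r}-\frac12,\,2-\frac6r\}$ for $2\le r<\infty$.
\end{prop}

\begin{proof}
The lower bound is Theorem~\ref{tNec}(ii), (iv). Smooth Littlewood-Paley projections satisfy $\sum_R\|P_Rf\|_3^3\les\|f\|_3^3$. So the first paragraph of the proof of Proposition~\ref{tMax}, with cubes in place of squares, shows that $\sup_RA^3_{R,T}$ has norm $O(T^\ep)$ on $L^3$. On $L^2$ its norm is $O(T^{\frac1{12}+\ep})$, hence on $L^r$, $2\le r\le3$, it is $O(T^{\frac1{2r}-\frac16+\ep})$. For $r>3$, the $L^3$ bound for $f1_{B(0,CT)}$ and \eqref{eTail} give
$$
\big\|\sup_{R\ge1}A^3_{R,T}f\big\|_{L^1(\bbb)}\les T^{\frac23-\frac2r+\ep}\|f\|_r .
$$
In both cases \eqref{eMaj} holds, with $q_\io=3$, for $\al$ above the stated index.
\end{proof}

\section{Counterexamples}

This section contains the proof of Theorem~\ref{tNec}. We write $x=(x',x_n)\in\bbr^{n-1}\times\bbr$. Below, $\de>0$ is a small fixed constant and $\la$, $T$ are large. The constants in the $O(\cdot)$ terms of phase expansions do not depend on $\de$.

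\subsection{Tools}

The first lemma is the Banach continuity principle. Our examples are large on sets of measure $\sim1$, so no version of Stein's maximal principle (cf.\ \cite{GG}) is needed.

\begin{lm}\label{tBan}
Suppose that convergence holds at $(\vec p,\al)$. Suppose that along a sequence $\la\to\infty$ there are nonzero $f^\la_\io\in L^1\cap L^\infty$, and sets $E_\la$ in a fixed ball $\Omega$ with $|E_\la|\ges1$, such that
$$
\sup_{R\sim\la}|B^{k,\al}_R\vec f^\la(x)|\ges\la^\mu\prod_\io\|f^\la_\io\|_{p_\io}\qquad(x\in E_\la).
$$
Then $\mu\le0$.
\end{lm}

\begin{proof}
For such data the extended means agree with the original ones and are continuous in $R$. After discarding at most half of $E_\la$, we may restrict each supremum to a finite set of radii. Together these radii form a sequence tending to infinity. Let $M\vec f$ be the supremum of $|B_R^{k,\al}\vec f|$ over this sequence. It is finite a.e.\ for every $\vec f\in\prod_\io L^{p_\io}$.

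Fix $\eta>0$. The sets $\{\vec f:|\{x\in\Omega:M\vec f>j\}|\le\eta\}$, $j\in\mathbb N$, cover $\prod_\io L^{p_\io}$. They are closed, by continuity in measure and Fatou's lemma. By Baire's theorem one of them contains a ball, centered at $\vec g$, say. Now $B_R^{k,\al}\vec f$ is a signed sum of the $2^k$ means whose $\io$-th entry is $g_\io$ or $g_\io+f_\io$. By homogeneity, there is $C_\eta$ such that
$$
\Big|\Big\{x\in\Omega:M\vec f>C_\eta\prod_\io\|f_\io\|_{p_\io}\Big\}\Big|\le2^k\eta
$$
for all $\vec f$. For small $\eta$ this excludes $\mu>0$.
\end{proof}

For $y=(y_1,\dots,y_k)$ let $\Phi=\Phi(x,y)=(\sum_\io|x-y_\io|^2)^{1/2}$.

\begin{lm}\label{tPh}
There is $\de_0>0$ with the following property. Let $x\in\rn$, $f_\io\in L^1$, $\vartheta\in\bbr$, and $R,\Phi_0>0$ with $R\Phi_0\ge1/\de_0$. Suppose that, whenever $\prod_\io f_\io(y_\io)\ne0$, we have $|\Phi/\Phi_0-1|\le\de_0$ and the argument of $e(R\Phi-\vartheta)\prod_\io f_\io(y_\io)$ lies in $[-1,1]$. Then, with $R^+=R+\frac1{4\Phi_0}$,
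$$
|B^{k,\al}_R\vec f(x)|+|B^{k,\al}_{R^+}\vec f(x)|\ges W\prod_\io\|f_\io\|_1,\qquad W=R^{nk}(R\Phi_0)^{-\frac{nk+1}2-\al}.
$$
\end{lm}

\begin{proof}
We have $R^+\Phi=R\Phi+\frac14+O(\de_0)$. By \eqref{eBes} and the asymptotics of Bessel functions, the two kernels equal
$$
cW\big(\cos(2\pi R\Phi-\omega)+O(\de_0)\big)\quad\text{and}\quad cW\big(-\sin(2\pi R\Phi-\omega)+O(\de_0)\big),
$$
where $c>0$ and $\omega$ are constants. So $B_R^{k,\al}-iB_{R^+}^{k,\al}$ has kernel $cW(e^{-i\omega}e(R\Phi)+O(\de_0))$. Integrate this against $\prod_\io f_\io(y_\io)$.
\end{proof}

We also use the standard endpoint expansion: for $G\in C_c^\infty(\bbr)$ and $t\to+\infty$,
\begin{equation}\label{eEnd}
\int_0^\infty v^\al G(v)e(tv)\,dv=c_\al G(0)t^{-1-\al}+O(t^{-2-\al}),\qquad c_\al\ne0 .
\end{equation}
The error is $O(t^{-N})$ if $G$ is constant near $0$. Both bounds are uniform for $G$ in a bounded subset of $C_c^\infty$.

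\subsection{Proof of (i)}

We must show that
\begin{equation}\label{eTwo}
\al\ge\frac{nk-1}2-\Big(n-\frac12\Big)S\qquad\text{and}\qquad\al\ge\frac{nk}2-1-\frac{n^2}{n+1}S .
\end{equation}

The first inequality comes from the example in \cite[Section 5]{HLZ}, whose linear version is due to Tao \cite{Tao}. Let
$$
f_\io(y)=e(\la y_n)1_{\{|y'|\le\de/\la,\ |y_n|\le\de\la^{-1/2}\}}(y).
$$
For $|x'|\le1$ and $1\le x_n\le2$,
$$
\Phi=\sqrt k|x|-\frac{x\cdot\sum_\io y_\io}{\sqrt k|x|}+O(\de^2/\la).
$$
With $R=\sqrt k\la|x|/x_n$, the phase $R\Phi+\la\sum_\io y_{\io,n}$ is constant in $y$ up to $O(\de)$. Since $\|f_\io\|_1\sim\la^{-(n-\frac12)/p_\io'}\|f_\io\|_{p_\io}$, Lemmas~\ref{tPh} and \ref{tBan} give the first inequality.

For the second we need a version of Bourgain's example \cite{Bou} (see also \cite{LR}) whose initial datum is concentrated on a small set. We therefore work on the pseudoconformal side, as in \cite{DG}.

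Let $H$ be a large integer, $d=n-1$, $T=H^{2(n+1)}$ and $L=T/H$. Take $\chi\in C_c^\infty(\bbr^d)$ equal to $1$ on $B(0,10n)$, and $0\le\eta\in C_c^\infty(-\de,\de)$ with $\int\eta=1$. Define
$$
\wh f(\xi)=\chi(\xi')\sum_{j\in\bbz^d,\ |j|\le\de H}e(-Lj\cdot\xi')\cdot T^{\frac12}\eta\big(T^{\frac12}(\xi_n+1)\big).
$$
Then $\|\wh f\|_1\les H^d$ and
\begin{equation}\label{eNorm}
\|f\|_r\les(H^dT^{\frac12})^{\frac1r}=T^{\frac n{(n+1)r}},\qquad1\le r\le\infty .
\end{equation}
Let $u(x,t)=\int\wh f(\xi)e(x\cdot\xi+t|\xi|^2)\,d\xi=u_1(x',t)u_2(x_n,t)$. We claim that
\begin{equation}\label{eClaim}
\sup_{T/4\le t\le T}|u(x,t)|\ges T^{-\frac d2}H^d=T^{\frac n2-\frac{n^2}{n+1}}
\end{equation}
on a subset of $[0,T]^d\times[T,2T]$ of measure $\ges T^n$.

Assume this for the moment. On the support of $\prod_\io\wh f(\xi_\io)$ we have $1\le|\xi|^2\le C_0$. Take $\zeta\in C_c^\infty(0,\infty)$ equal to $1$ on $[\frac12,2C_0]$. By \eqref{eEnd}, for these $\xi$,
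$$
\int\zeta(s)(s-|\xi|^2)_+^\al e(ts)\,ds=c_\al t^{-1-\al}e(t|\xi|^2)+O(t^{-N}).
$$
Consequently, for $T/4\le t\le T$,
$$
\int\zeta(s)s^\al e(ts)B^{k,\al}_{\sqrt s}(f,\dots,f)(x)\,ds=c_\al t^{-1-\al}u(x,t)^k+O(T^{-N}).
$$
Put $f_\io=f(T\,\cdot)$. By \eqref{eClaim} and \eqref{eNorm}, on a subset of $[0,2]^n$ of measure $\ges1$,
$$
\sup_{R\sim T}|B^{k,\al}_R\vec f|\ges T^{-1-\al+k(\frac n2-\frac{n^2}{n+1})}\ges T^{\frac{nk}2-1-\al-\frac{n^2}{n+1}S}\prod_\io\|f_\io\|_{p_\io}.
$$
Lemma~\ref{tBan} gives the second inequality in \eqref{eTwo}.

\begin{proof}[Proof of the claim \eqref{eClaim}]
Let $x\in[0,T]^d\times[T,2T]$ and $T/4\le t\le T$. If $|x_n-2t|\le T^{1/2}$, then
$$
|u_2(x_n,t)|=\Big|\int\eta(v)e\big((x_n-2t)T^{-\frac12}v+tT^{-1}v^2\big)dv\Big|\ges1 .
$$
By stationary phase,
$$
u_1(x',t)=c\,t^{-\frac d2}\sum_{|j|\le\de H}\Big(e\Big(-\frac{|x'-Lj|^2}{4t}\Big)+O(T^{-1})\Big),\qquad c\neq0 .
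$$
Fix $x_n$, let $m_*=L^2/(2x_n)\ge H^{2n}/4$, and let $J$ be the set of integers in $[m_*,m_*+H^d/8]$. For $m\in J$ put $t_m=L^2/(4m)$. Then
$$
0\le x_n-2t_m=x_n\frac{m-m_*}m\le H^{n+1}=T^{\frac12}.
$$
In particular $T/4\le t_m\le T$. With $z=2x'/L$,
$$
-\frac{|x'-Lj|^2}{4t_m}=-\frac{|x'|^2}{4t_m}+mj\cdot z-m|j|^2 ,
$$
and the last term is an integer. Hence $|u(x,t_m)|\ges T^{-d/2}H^d$ when $z$ modulo $\bbz^d$ lies in $F_m^d$, where
$$
F_m=\{s\in\bbr/\bbz:\operatorname{dist}(ms,\bbz)\le1/H\}.
$$
As $x'$ ranges over $[0,T]^d$, the point $z$ covers the torus uniformly. So it suffices to show that $|\bigcup_{m\in J}F_m^d|\ges1$.

We have $|F_m|=2/H$. For distinct $m,m'\in J$, every $s\in F_m\cap F_{m'}$ satisfies $\operatorname{dist}((m-m')s,\bbz)\le2/H$. This condition defines $|m-m'|$ arcs of length $4/(H|m-m'|)\ge1/m$. The set $F_m$ has period $1/m$, so it fills a proportion $O(1/H)$ of each arc. Thus $|F_m\cap F_{m'}|\les H^{-2}$. Since $\#J\sim H^d$, the Cauchy-Schwarz inequality gives
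$$
\Big|\bigcup_{m\in J}F^d_m\Big|\ge\frac{(\sum_m|F_m|^d)^2}{\sum_{m,m'}|F_m\cap F_{m'}|^d}\ges1 .
$$
This proves the claim.
\end{proof}

\subsection{Proof of (ii)}

Take $0\le\chi\in C_c^\infty(\rn\setminus\{0\})$, positive on the sphere of radius $k^{-1/2}$, and let $f_\io=K^\chi_{-T}$. By \eqref{eKer}, $\|f_\io\|_{p_\io}\les T^{-n(\frac12-\frac1{p_\io})}$. In polar coordinates,
$$
B_1^{k,\al}\vec f(x)=\int_0^1(1-s)^\al e(-Ts)G_x(s)\,ds,
$$
where
$$
G_x(s)=\tf12s^{\frac{nk}2-1}\int_{\mathbb S^{nk-1}}\prod_\io\chi(\sqrt s\,\omega_\io)e(\sqrt s\,x\cdot\omega_\io)\,d\omega .
$$
For $|x|\le\de$, the functions $G_x$ form a bounded subset of $C_c^\infty(0,\infty)$, and $|G_x(1)|\ges1$. By \eqref{eEnd}, $|B^{k,\al}_1\vec f(x)|\ges T^{-1-\al}$ for these $x$. Continuity of $B_1^{k,\al}$ in measure forces $T^{-1-\al}\les\prod_\io\|f_\io\|_{p_\io}$, which is (ii).

\subsection{Proof of (iii)}

By symmetry it suffices to treat $p_1$. Let $f_\io=1_{B(0,\de)}$ for $\io\ge2$. Partition $\mathbb S^{n-1}$ into $\sim\la^{n-1}$ sets $\Sigma_\nu$ of diameter at most $1/\la$ and measure $\sim\la^{1-n}$, and choose $\omega_\nu\in\Sigma_\nu$. Let $g_\nu$ be the restriction of $e(-\la|y|)$ to
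$$
\{\la\le|y|\le(1+\de)\la,\ y/|y|\in\Sigma_\nu\},
$$
a set of measure $\sim\la$. For $|x|\le\de$ and $y$ in the support of $g_\nu\otimes f_2\otimes\cdots\otimes f_k$,
$$
\Phi=|y_1|-x\cdot\omega_\nu+O(\de/\la).
$$
Apply Lemma~\ref{tPh} with $R=\Phi_0=\la$, and sum squares in $\nu$. For each $|x|\le\de$, one of the radii $R\in\{\la,\la+\frac1{4\la}\}$ satisfies
$$
\Big(\sum_\nu|B_R^{k,\al}(g_\nu,f_2,\dots,f_k)(x)|^2\Big)^{1/2}\ges\la^{\frac{n-1}2-2\al}.
$$
Let $f_1=\sum_\nu\pm g_\nu$ with independent random signs. By the Khintchine and Paley-Zygmund inequalities and Fubini's theorem, some choice of signs gives $\sup_{R\sim\la}|B^{k,\al}_R\vec f|\ges\la^{\frac{n-1}2-2\al}$ on a subset of $B(0,\de)$ of measure $\ges1$. Since $\|f_1\|_{p_1}\sim\la^{n/p_1}$, Lemma~\ref{tBan} gives (iii).

\subsection{Proof of (iv)}

Partition $[0,1]^{n-1}$ into cubes $Q_\nu$ of side comparable to $\de\la^{-1/2}$. Let $g_\nu$ be the restriction of $e(\la y_n)$ to $Q_\nu\times[0,\de\la^{-1/2}]$. If $x\in Q_\nu\times[1,2]$ and all $y_\io$ lie in the support of $g_\nu$, then
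$$
\Phi=\sqrt k\,x_n-k^{-\frac12}\sum_\io y_{\io,n}+O(\de^2/\la).
$$
Lemma~\ref{tPh}, with radius $\sqrt k\la$, gives $|B^{k,\al}_R(g_\nu,\dots,g_\nu)(x)|\ges\la^{-\frac12-\al}$ for some $R\sim\la$.

Let $f_\io=\sum_\nu\varepsilon_{\io,\nu}g_\nu$ with independent random signs. The average of $(\prod_\io\varepsilon_{\io,\nu})B^{k,\al}_R\vec f$ over $\varepsilon_{1,\nu},\dots,\varepsilon_{k,\nu}$ is $B^{k,\al}_R(g_\nu,\dots,g_\nu)$. So $|B_R^{k,\al}\vec f(x)|\ges\la^{-\frac12-\al}$ with probability at least $2^{-k}$. Since $\prod_\io\|f_\io\|_{p_\io}\sim\la^{-\frac1{2p}}$, Fubini's theorem and Lemma~\ref{tBan} give (iv).

\subsection{Proof of (v)}

Let $f_\io=1_{B(0,\de/\la)}$ for $\io\ge2$. We place $x$ and $y_1$ near a line at distance $c$ from the origin, at heights $u$ and $v$. Then $\Phi$ is close to
$$
\vp(c,u,v)=\big((k-1)(c^2+u^2)+(v-u)^2\big)^{1/2}.
$$
The line will be chosen so that this phase degenerates. For $c>0$ and $-2\le u\le0$, Taylor's formula gives
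\begin{equation}\label{ePsi}
\Psi(c,u,v):=\frac{\vp(c,u,v)-\vp(c,u,1)}{\partial_v\vp(c,u,1)}=(v-1)+\frac{(v-1)^2}{2P(c,u)}+(v-1)^3Z(c,u,v),
\end{equation}
where $Z$ is smooth and
$$
P=1-u+\frac{(1-u)^3}{(k-1)(c^2+u^2)}>0,\qquad
\partial_uP=-1-\frac{(1-u)^2(3c^2+u^2+2u)}{(k-1)(c^2+u^2)^2}.
$$
The function $\partial_uP$ is negative at $u=0$ and $u=-2$ for every $c>0$, and negative for all $u$ if $c=1$. It is positive at $u=-c$ if $c$ is small. Hence for some $c_0\in(0,1)$ its maximum over $[-2,0]$ is zero and is attained at an interior point $u_0$. Thus
\begin{equation}\label{eCusp}
\partial_uP(c_0,u_0)=\partial_u^2P(c_0,u_0)=0 .
\end{equation}

Fix $z'\in\bbr^{n-1}$ with $|z'|=c_0$, and let
\begin{align*}
X&=\{|x'-z'|\le\de\la^{-1/2},\ |x_n-u_0|\le\de\la^{-1/7}\},\\
Y&=\{|y'-z'|\le\de\la^{-1/2},\ |y_n-1|\le\de\la^{-2/7}\}.
\end{align*}
Let $x\in X$, $y_1\in Y$, and $|y_\io|\le\de/\la$ for $\io\ge2$. With $(c,u,v)=(|x'|,x_n,y_{1,n})$ we have $\Phi=\vp(c,u,v)+O(\de/\la)$. By \eqref{ePsi} and \eqref{eCusp},
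\begin{align*}
|\Psi(c,u,v)-\Psi(c_0,u_0,v)|&\le C|v-1|^2\big(|c-c_0|+|u-u_0|^3+|v-1||u-u_0|\big)\\
&=O(\de/\la).
\end{align*}
Let $g(y)=e(-\la\Psi(c_0,u_0,y_n))1_Y(y)$. Lemma~\ref{tPh}, with radius $\la/\partial_v\vp(c,u,1)$, shows that on $X$
\begin{equation}\label{eBeam}
\sup_{R\sim\la}|B^{k,\al}_R(g,f_2,\dots,f_k)|\ges\la^{\frac{nk-1}2-\al}|Y|\prod_{\io\ge2}\|f_\io\|_1 .
\end{equation}

The set $X$ is small, so we superpose copies of this example. Let $\ga$ be the composition of an orthogonal map and a dilation by $\rho\in[1,2]$. Replacing $(x,y_1)$ by $(\ga x,\ga y_1)$ gives $\Phi=\rho\vp+O(\de/\la)$. Therefore \eqref{eBeam} holds on $\ga X$ with $g\circ\ga^{-1}$ in place of $g$.

Choose the orthogonal map and $\rho$ uniformly at random, and put $x_0=(z',u_0)$. If $\frac54|x_0|\le|x|\le\frac74|x_0|$, then $\ga^{-1}x$ has density $\sim1$ on an annulus containing $X$. So $x\in\ga X$ with probability $\ges|X|$. Hence there are $\lceil1/|X|\rceil$ maps $\ga_\nu$ such that $E=\bigcup_\nu\ga_\nu X$ has measure $\ges1$.

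Let $f_1=\sum_\nu\pm g\circ\ga_\nu^{-1}$ with independent random signs. At each point of $E$, \eqref{eBeam} holds with $f_1$ in place of $g$ with probability at least $\frac12$, as one sees by flipping a single sign. Thus, with probability at least $\frac13$, it holds on a set of measure at least $|E|/4$. The expectation of $\|f_1\|_2^2$ is $\les|Y|/|X|\sim\la^{-1/7}$. By Markov's inequality we can choose the signs so that, in addition, $\|f_1\|_2\les\la^{-1/14}$. Since $|Y|\sim\la^{-\frac{n-1}2-\frac27}$, Lemma~\ref{tBan} gives
$$
\al\ge\frac{nk-1}2-\frac{n-1}2-\frac27+\frac1{14}-\sum_{\io\ge2}\frac n{p_\io'}=\sum_{\io\ge2}n\Big(\frac1{p_\io}-\frac12\Big)-\frac3{14}.
$$
This is (v), and the proof of Theorem~\ref{tNec} is complete.

\end{document}
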